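\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\TOWER}{\mathsf{TOWER}}
\newcommand{\F}{\mathsf{F}}
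\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A Complexity Dichotomy for Semilinear Target Sets in Vector Addition Systems of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In vector addition systems with states (VASS), coverability is $\EXPSPACE$-complete and reachability is Ackermann-complete. Shakiba, Sinclair-Banks and Zetzsche proposed to locate the border between the two by allowing any fixed Presburger formula as the target condition, and they located it for systems with one counter. We locate it for VASS with arbitrarily many counters.

The border is topological. Call a set of vectors \emph{open} if, along with each of its points, it contains a whole residue class of that point. We show that a satisfiable target formula gives an $\EXPSPACE$-complete problem if it defines an open set for all values of its parameters, and an Ackermann-complete problem in every other case. For instance, reaching $|x_1-x_2|\ge t$ is as easy as coverability, while reaching $x_1-x_2\ge t$ is as hard as reachability. Openness is decidable.

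The same condition governs two other gaps between coverability and reachability. In VASS with resets, transfers or affine updates, open targets are decidable (Ackermann-complete) and all others are undecidable. In every fixed dimension that exceeds the number of constrained counters by at least eight, open targets are $\PSPACE$-complete and all others are $\TOWER$-hard.
\end{abstract}

\section{Introduction}

\noindent\textbf{Coverability versus reachability.}
A \emph{vector addition system with states} (VASS) is a finite automaton with counters that can be increased and decreased but must stay non-negative. The model is equivalent to Petri nets. Reachability asks for a run that ends with a prescribed vector $\vec t$ in the counters, whereas coverability is content with any vector $\vec x\ge\vec t$.

This small change has drastic effects. Coverability is $\EXPSPACE$-complete~\cite{Lipton,Rackoff}, and reachability is Ackermann-complete~\cite{LS19,CO21,Leroux21}. For any fixed number of counters, coverability is in $\PSPACE$~\cite{RY86}, but reachability is $\TOWER$-hard from eight counters on~\cite{CO22}. If counters can also be reset, coverability stays decidable and reachability does not~\cite{AK76,DFS98}.

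\head{Where is the border?}
Citing these three gaps, Shakiba, Sinclair-Banks and Zetzsche~\cite{SSZ} asked which property of the relation $\vec x\ge\vec t$ is responsible for them. They made the question precise by fixing an arbitrary Presburger formula $\varphi(\vec t,\vec x)$ and asking, for a given system and a given $\vec t$, whether some reachable $\vec x$ satisfies it. For three models with a single counter, they proved that each $\varphi$ leads to a problem that is in $\AC^1$ or $\NP$-complete.

They left a classification for VASS of higher dimension as a long-term goal, because the complexity of reachability in fixed dimension is itself unknown. That obstacle persists: for binary updates, dimension three was settled only very recently~\cite{Chen26,WT26}. To our knowledge, the border had not been located in any of the three gaps above.

\head{Our contributions.}
We locate it in all three, and it is the same each time. In our setting the formula speaks about $d$ counters, and the system may have further counters. A set $U\subseteq\N^d$ is \emph{open} if for each $\vec x\in U$ there is a modulus $q$ such that all vectors of $\N^d$ congruent to $\vec x$ modulo $q$ belong to $U$. This is openness in the profinite topology. A formula is open if it defines an open set for every $\vec t$. For satisfiable formulas, we prove the following classification, where ``-c.''\ stands for complete.

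\begin{center}\footnotesize
\begin{tabular}{l|l|l}
Model & open & not open\\ \hline
VASS & $\EXPSPACE$-c. & Ackermann-c.\\
dim.\ $D\ge d+8$, binary & $\PSPACE$-c. & $\TOWER$-hard\\
dim.\ $D\ge d+3$, unary & $\NL$-c. & $\NP$-hard\\
reset, transfer, affine & Ackermann-c. & undecidable
\end{tabular}
\end{center}

Openness is decidable. The classification also holds when the target is any positive Boolean combination of constraints from a fixed finite language, so that all counters of the system may be constrained at once.

Coverability is usually explained by upward closedness, and the criterion of~\cite{SSZ} for one-counter VASS is a variant of that notion. Our results show that upward closedness is a special case of the real reason. Targets such as $x_1\ne x_2$ or $|x_1-x_2|\ge t$ are far from upward closed, and yet they are no harder than coverability. In particular, one can check in exponential space whether all reachable markings of a Petri net satisfy a given positive combination of linear equations and congruences. This question stays decidable with resets and transfers.

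\head{Fixed dimension.}
The second and third rows of the table avoid the obstacle mentioned above by allowing a few spare counters. Something of this kind is necessary. We show that if the formula may constrain all $d$ counters of a $d$-dimensional VASS, then the number of different complexities grows without bound as $d$ grows. We do not classify that case.

\head{Key ingredients.}
The proof rests on an alternative for semilinear sets $U\subseteq\N^d$. Either some point of $U$ is the start of an arithmetic progression that never returns to $U$, or $U$ is the set on which some quasi-polynomial does not vanish. The second case occurs exactly when $U$ is open.

In the first case, we let the constrained counters move along the progression. This turns the target into a zero test at the end of the run.

In the second case we need short runs. Rackoff's method~\cite{Rackoff} does not apply as it stands. It forgets counters that have become large, and it cuts out cycles that change them. Both steps can destroy a property like $x_1\ne x_2$. However, the translates of a quasi-polynomial span a vector space of some finite dimension $N$. We show that among $N+1$ repetitions of a partial configuration, there are always two between which the run can be cut so that the quasi-polynomial is still non-zero at the end. With this rule in place of ordinary cycle removal, both Rackoff's induction and the bad-sequence argument for affine systems go through.

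\head{Earlier work.}
Several of our tools are known. The profinite closure of a linear set was determined by Delgado~\cite{Delgado}, and the same fact underlies the work of Clemente et al.\ on modular separability~\cite{CCLP17}. Shortening words by linear dependence is classical for weighted automata~\cite{Schuetzenberger} and for polynomial invariants of affine programs without guards~\cite{MS04}. We use Rackoff's induction in the sharper form due to K\"unnemann et al.~\cite{KMSSW}. Tracking the sum of all counters in order to test for zero is folklore; see, e.g.,~\cite{BCG26}.

Some individual conditions beyond coverability were known to be in $\EXPSPACE$. Examples are the increasing path formulas of Atig and Habermehl~\cite{AH09}, and the inclusion in Dyck languages studied by Baumann et al.~\cite{BGMTZ}, which involves checking that all runs keep a certain count balanced. Ait El Manssour et al.~\cite{ANSW} compute polynomial invariants along the runs of one-counter VASS. Blondin and Raskin~\cite{BR21} classify affine VASS by their update matrices, for ordinary reachability.

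\section{Preliminaries}

We write $\vec x[i]$ for the $i$-th entry of a vector. For a finite set $P\subseteq\Z^d$, let $P^*$ be the monoid and $\Z P$ the group generated by $P$. A set $\vec b+P^*$ is \emph{linear}, and the elements of $P$ are its \emph{periods}. A finite union of linear sets is \emph{semilinear}. The semilinear sets are effectively the sets definable in Presburger arithmetic~\cite{GS66}. For a semilinear subset of $\N^d$, bases and periods lie in $\N^d$.

An \emph{affine VASS} of dimension $D$ is a tuple $\cA=\tuple{Q,T,q_0,q_1}$ with a finite set $Q$ of states, an initial state $q_0$, a final state $q_1$, and a finite set $T$ of transitions $\tuple{q,A,\vec b,r}$, where $q,r\in Q$, $A\in\N^{D\times D}$ and $\vec b\in\Z^D$. A \emph{configuration} is a pair in $Q\times\N^D$. The transition above leads from $\tuple{q,\vec x}$ to $\tuple{r,A\vec x+\vec b}$, provided that $A\vec x+\vec b\ge\vec 0$. A \emph{run} is a sequence of such steps, and its \emph{length} is the number of steps. Throughout, $W\ge1$ bounds the absolute values of the entries of all vectors $\vec b$.

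We call $\cA$ a \emph{VASS} if every $A$ is the identity, a \emph{reset VASS} if every $A$ is a diagonal $0/1$ matrix, and a \emph{transfer VASS} if every column of every $A$ is a unit vector. A \emph{$D$-VASS} is a VASS of dimension $D$.

We say that $\cA$ \emph{reaches} $U\subseteq\N^D$ if there is a run from $\tuple{q_0,\vec 0}$ to $\tuple{q_1,\vec y}$ with $\vec y\in U$. Since source and target vectors can be compiled into transitions, ordinary reachability amounts to the case $U=\{\vec 0\}$ and coverability to the case $U=\N^D$.

As in~\cite{SSZ}, a target is a semilinear set $S\subseteq\Z^p\times\N^d$, and for a parameter vector $\vec t\in\Z^p$ we put
\[ S[\vec t]=\{\vec x\in\N^d \mid \tuple{\vec t,\vec x}\in S\}. \]
We call $d$ the \emph{arity} of $S$. The problem $\Reach(S)$ is the following.
\begin{description}[leftmargin=1.7cm,labelwidth=1.5cm]
\item[Given.] A VASS $\cA$ of some dimension $D\ge d$, and $\vec t\in\Z^p$.
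\item[Question.] Does $\cA$ reach $S[\vec t]\times\N^{D-d}$?
\end{description}

More generally, a \emph{target language} $\Gamma$ is a non-empty finite set of non-empty targets. A \emph{$\Gamma$-constraint} on $\vec y\in\N^D$ is a formula built with $\wedge$ and $\vee$ from atoms
\[ \tuple{\vec y[i_1],\ldots,\vec y[i_d]}\in S[\vec t], \]
where $S\in\Gamma$, and each atom has its own indices and its own parameter vector. In the problem $\Reach(\Gamma)$, we are given a VASS and a $\Gamma$-constraint, and we ask whether the VASS reaches the set defined by the constraint. We write $\Reach_D(\cdot)$ if the dimension is fixed to $D$. Numbers are written in binary, unless we say that all numbers in the input are unary.

We use the fast-growing complexity classes $\TOWER=\F_3\subsetneq\F_4\subsetneq\cdots$ and Ackermann $=\F_\omega$ of~\cite{Schmitz}. They are closed under elementary reductions.

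\section{Main results}

\subsection{VASS of arbitrary dimension}

\begin{definition}
A set $U\subseteq\N^d$ is \emph{open} if for every $\vec x\in U$ there is a $q\ge1$ such that every $\vec y\in\N^d$ with $\vec y\equiv\vec x\pmod q$ lies in $U$. A target $S$ is \emph{open} if $S[\vec t]$ is open for every $\vec t$. A target language is \emph{open} if all its members are.
\end{definition}

\begin{theorem}\label{thm:vass}
Let $\Gamma$ be a target language.
\begin{enumerate}[(1)]
\item If $\Gamma$ is open, then $\Reach(\Gamma)$ is $\EXPSPACE$-complete.
\item Otherwise, $\Reach(\Gamma)$ is Ackermann-complete.
\end{enumerate}
\end{theorem}

All our lower bounds use a single atom on the first $d$ counters. Hence Theorems~\ref{thm:vass}, \ref{thm:fixed} and~\ref{thm:affine} also hold with a non-empty target $S$ in place of $\Gamma$.

To see that a set is not open, it suffices to exhibit an \emph{escaping ray}. This is a pair $\tuple{\vec z,\vec v}$ with $\vec z\in U$ and $\vec v\in\N^d$ such that $\vec z+j\vec v\notin U$ for all $j\ge1$.

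\begin{example}
Every upward closed set is open. Indeed, if $q$ exceeds all entries of $\vec x$, then $\vec x$ is the least vector of $\N^d$ in its residue class. A singleton has an escaping ray in every non-zero direction. Thus coverability and reachability lie on the expected sides.
\end{example}

\begin{example}
The target $|x_1-x_2|\ge t$ is open. If $q>2|x_1-x_2|$, then $x_1-x_2$ has the least absolute value in its class modulo $q$. The target $x_1-x_2\ge t$ is not open, since for $t=0$ it has the escaping ray $\tuple{(0,0),(0,1)}$.
\end{example}

\begin{example}
By the previous example, the set defined by $x_1\ne x_2$ is open. If we add the single point $(0,0)$, then $\tuple{(0,0),(1,1)}$ is an escaping ray, and the problem becomes Ackermann-complete. If we add all points $(2j,2j)$, the set is open again.
\end{example}

\begin{example}
A semilinear subset of $\N$ is open exactly if it is a union of classes modulo some number, minus finitely many points. These are the \emph{quasi-upward closed} sets of~\cite{SSZ}. Their criterion for one-counter VASS demands this property \emph{uniformly} in $\vec t$, and ours does not. For instance, the target ``$x=0$ or $x\ge t$'' is on the hard side of their dichotomy and on the easy side of ours.
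\end{example}

\begin{theorem}\label{thm:decidable}
Given a semilinear $S\subseteq\Z^p\times\N^d$, it is decidable whether $S$ is open.
\end{theorem}

The upper bound for open sets does not depend on fixing the formula. We state this in terms of the safe configurations.

\begin{theorem}\label{thm:uniform}
Suppose we are given a $D$-VASS $\cA$ and an existential Presburger formula for a set $C\subseteq\N^D$ whose complement is open. Then we can decide in exponential space whether $\cA$ reaches $\N^D\setminus C$. If $\cA$ is an affine VASS, the problem is in $\F_\omega$.
\end{theorem}

This applies, for example, to every $C$ that is a positive Boolean combination of linear equations and congruences.

\subsection{VASS of fixed dimension}

\begin{theorem}\label{thm:fixed}
Let $\Gamma$ be a target language with maximal arity $d$, and let $D\ge\max(d,2)$.
\begin{enumerate}[(1)]
\item If $\Gamma$ is open, then $\Reach_D(\Gamma)$ is $\PSPACE$-complete, and it is $\NL$-complete for unary input.
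\item Otherwise, reachability in $(D-d)$-VASS reduces in logspace to $\Reach_D(\Gamma)$, under either encoding. Even for unary input, $\Reach_D(\Gamma)$ is therefore $\NP$-hard if $D\ge d+3$, $\TOWER$-hard if $D\ge d+8$, and $\F_k$-hard if $k\ge3$ and $D\ge d+2k+3$.
\end{enumerate}
\end{theorem}

Without spare counters, the targets that are not open spread over many levels.

\begin{proposition}\label{prop:nospare}
For $3\le k\le d$, let $S_{d,k}\subseteq\N^d$ consist of $\vec 0$ and all $\vec x$ with $\vec x[j]>0$ for some $j>k$. Then $\Reach_d(S_{d,k})$ is in $\F_k$ and is at least as hard as reachability in $k$-VASS. Hence the number of different complexities among the problems $\Reach_d(S)$ with $S\subseteq\N^d$ tends to infinity with~$d$.
\end{proposition}

\subsection{Resets, transfers and affine updates}

\begin{theorem}\label{thm:affine}
Let $\Gamma$ be a target language, and consider $\Reach(\Gamma)$ for reset VASS, for transfer VASS, or for affine VASS.
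\begin{enumerate}[(1)]
\item If $\Gamma$ is open, then the problem is Ackermann-complete.
\item Otherwise, it is undecidable.
\end{enumerate}
\end{theorem}

\section{General techniques}\label{sec:general}

\subsection{Open sets and quasi-polynomials}

A function $f\colon\Z^d\to\Q$ is a \emph{quasi-polynomial} with modulus $B\ge1$ and degree at most $e$ if, on each residue class modulo $B$, it agrees with a polynomial of total degree at most $e$. These functions form a vector space $\QP(d,B,e)$, and
\begin{equation}\label{eq:dim}
\dim\QP(d,B,e)\le\bigl(B(e+1)\bigr)^d.
\end{equation}
An affine map $\alpha\colon\Z^{D}\to\Z^d$ with integer coefficients preserves congruences and does not raise degrees. Hence
\begin{equation}\label{eq:closed}
f\in\QP(d,B,e)\ \Longrightarrow\ f\circ\alpha\in\QP(D,B,e).
\end{equation}
The \emph{support} of $f$ is $\supp(f)=\{\vec x\in\N^d\mid f(\vec x)\ne0\}$.

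For a finite set $P\subseteq\Z^d$ with rational span $E$, let $\Delta(P)$ be the least integer $B\ge1$ with $B\cdot(E\cap\Z^d)\subseteq\Z P$. This number exists. Take a basis of $E$ from $P$, and a non-zero maximal minor of the resulting matrix. By Cramer's rule, the absolute value of that minor is a suitable $B$. Thus $\Delta(P)\le d!\,M^d$ if $M\ge1$ bounds the absolute values of the entries in $P$.

\begin{lemma}\label{lem:coset}
Let $\vec b\in\Z^d$, and let $B\ge1$ be a multiple of $\Delta(P)$. Then there is a non-negative $g\in\QP(d,B,2)$ whose zeros in $\Z^d$ are exactly the points of $\vec b+\Z P$.
\end{lemma}
\begin{proof}
Choose rational linear forms $\lambda_1,\ldots,\lambda_r$ whose common kernel is the span $E$ of $P$. Let $\chi(\vec x)=0$ if $\vec x-\vec b\in\Z P+B\Z^d$, and $\chi(\vec x)=1$ otherwise. Then $\chi$ depends only on $\vec x$ modulo $B$. Put
\[ g(\vec x)=\chi(\vec x)+\sum_{j=1}^r\lambda_j(\vec x-\vec b)^2. \]
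Clearly $g$ vanishes on $\vec b+\Z P$. Conversely, let $g(\vec x)=0$. Then $\vec x-\vec b\in E$, and $\vec x-\vec b=\vec h+B\vec y$ with $\vec h\in\Z P$ and $\vec y\in\Z^d$. It follows that $\vec y\in E$. So $B\vec y\in\Z P$, and $\vec x\in\vec b+\Z P$.
\end{proof}

The next proposition is the alternative announced in the introduction. The equivalence of (1) and (3) also follows from~\cite{Delgado}.

\begin{proposition}\label{prop:char}
Let $U\subseteq\N^d$ and $\N^d\setminus U=\bigcup_{i=1}^m(\vec b_i+P_i^*)$. The following are equivalent.
\begin{enumerate}[(1)]
\item $U$ is open.
\item $U$ has no escaping ray.
\item $U\cap(\vec b_i+\Z P_i)=\emptyset$ for every $i\in[1,m]$.
\item $U$ is the support of a quasi-polynomial.
\end{enumerate}
If these hold and $B$ is a common multiple of all $\Delta(P_i)$, then $U=\supp(f)$ for some non-negative $f\in\QP(d,B,2m)$.
\end{proposition}
\begin{proof}
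(1)$\Rightarrow$(2). Let $\vec z\in U$, and let $q$ be a modulus for $\vec z$ as in the definition. Then $\vec z+q\vec v\in U$ for every $\vec v\in\N^d$.

(2)$\Rightarrow$(3). Suppose that $\vec z=\vec b_i+\sum_{\vec p\in P_i}\mu_{\vec p}\vec p$ lies in $U$, with $\mu_{\vec p}\in\Z$. Choose $K\in\N$ with $K\ge|\mu_{\vec p}|$ for all $\vec p$, and put $\vec v=K\sum_{\vec p\in P_i}\vec p\in\N^d$. For $j\ge1$, all coefficients $\mu_{\vec p}+jK$ are non-negative, so $\vec z+j\vec v\in\vec b_i+P_i^*$. Thus $\tuple{\vec z,\vec v}$ is an escaping ray.

(3)$\Rightarrow$(4). By (3), a vector of $\N^d$ lies outside $U$ if and only if it lies in one of the cosets $\vec b_i+\Z P_i$. Let $f$ be the product of the $m$ functions that Lemma~\ref{lem:coset} provides for these cosets. Then $\supp(f)=U$. This also proves the last sentence of the proposition.

(4)$\Rightarrow$(1). Let $U=\supp(f)$, where $f$ has modulus $B$, and let $\vec x\in U$. On the class of $\vec x$ modulo $B$, the function $f$ is a non-zero rational multiple of a polynomial $g$ with integer coefficients. Let $q$ be a multiple of $B$ that exceeds $|g(\vec x)|$. If $\vec y\equiv\vec x\pmod q$, then $g(\vec y)\equiv g(\vec x)\not\equiv0\pmod q$. Hence $f(\vec y)\ne0$.
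\end{proof}

\subsection{Parameters and decidability}

We next control how the quasi-polynomial for $S[\vec t]$ depends on $\vec t$. Fix a target $S\subseteq\Z^p\times\N^d$. For each of the $2^p$ closed orthants $O$ of $\Z^p$, we can write
\[ (O\times\N^d)\setminus S \]
effectively as a finite union of linear sets $\vec b+P^*$ whose bases and periods lie in $O\times\N^d$. To see this, flip signs so that $O$ becomes $\N^p$. We call these linear sets the \emph{pieces} for $O$.

For a piece $\vec b+P^*$, let $P_0$ consist of the periods whose first $p$ entries are zero, and let $P_+=P\setminus P_0$. We also view $P_0$ as a subset of $\N^d$. For $\vec t\in O$, we then have
\begin{equation}\label{eq:fibre}
\N^d\setminus S[\vec t]=\bigcup\,(\vec a+P_0^*),
\end{equation}
where the union ranges over all pieces $\vec b+P^*$ for $O$, and all $\vec a$ with $\tuple{\vec t,\vec a}\in\vec b+P_+^*$.

\begin{lemma}\label{lem:constraint}
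For every open target language $\Gamma$ there are constants $B,c\ge1$ with the following property. Consider a $\Gamma$-constraint on $\N^D$ with at most $n$ atoms, in which all parameter vectors satisfy $\|\vec t\|_1\le\tau$. Then the constraint defines the support of a non-negative function in $\QP(D,B,n(\tau+2)^c)$.
\end{lemma}
\begin{proof}
Let $B$ be the product of the numbers $\Delta(P_0)$ over all pieces of all members of $\Gamma$.

On an orthant, the $1$-norm is additive, and each period in $P_+$ contributes at least $1$ to the norm of the parameter part. So in~\eqref{eq:fibre}, each period in $P_+$ is used at most $\tau$ times, and a piece contributes at most $(\tau+1)^{|P_+|}$ vectors $\vec a$. The number of pieces is constant. By Proposition~\ref{prop:char}, there is thus a constant $c$ such that $S[\vec t]$ is the support of a non-negative function in $\QP(d,B,(\tau+2)^c)$.

By~\eqref{eq:closed}, each atom is then the support of a non-negative function in $\QP(D,B,(\tau+2)^c)$. For non-negative functions, sums give unions of supports and products give intersections. The resulting degree is at most the sum of the degrees of the atoms.
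\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
Apply condition (3) of Proposition~\ref{prop:char} to the decomposition~\eqref{eq:fibre}. It shows that $S$ fails to be open if and only if
\[ S\cap(\vec b+P_+^*+\Z P_0)\ne\emptyset \]
for some piece $\vec b+P^*$. This is a sentence of Presburger arithmetic.
\end{proof}

\section{VASS of arbitrary dimension}\label{sec:vass}

\subsection{Short runs into the support of a function}

The following bound extends Rackoff's theorem, which is the case $f=1$ and $N=1$.

\begin{proposition}\label{prop:rackoff}
Let $V$ be a vector space of functions $\Z^D\to\Q$ that is closed under translations of the argument and has dimension at most $N\ge1$. Let $f\in V$. Suppose that a $D$-VASS has a run from a configuration $c$ to some $\tuple{q_1,\vec y}$ with $f(\vec y)\ne0$. Then it has such a run from $c$ of length less than
\[ (2N|Q|W)^{4^D}. \]
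\end{proposition}

For the proof, we let counters become negative. For $I\subseteq[1,D]$, an \emph{$I$-run} is a sequence of steps between pairs in $Q\times\Z^D$ in which the counters in $I$ are non-negative throughout. It is an \emph{$I$-witness} if it ends in some $\tuple{q_1,\vec y}$ with $f(\vec y)\ne0$. The \emph{$I$-type} of a pair $\tuple{q,\vec x}$ consists of $q$ and the entries of $\vec x$ indexed by $I$. Note that $f$ sees all counters, including those outside~$I$.

\begin{lemma}\label{lem:cut}
In a shortest $I$-witness from a given pair, each $I$-type occurs at most $N$ times.
\end{lemma}
\begin{proof}
Suppose that the pairs $\tuple{q,\vec x_0},\ldots,\tuple{q,\vec x_N}$ occur in this order and have the same $I$-type. Let $\pi_j$ be the sequence of transitions that follows the $j$-th of them, and let $\vec w_j$ be its total effect. Define $f_j\in V$ by $f_j(\vec x)=f(\vec x+\vec w_j)$. Then $f_j(\vec x_j)\ne0$ for all $j$, since $\vec x_j+\vec w_j$ is the final vector of the witness.

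The $N+1$ functions $f_0,\ldots,f_N$ are linearly dependent. Hence some $f_j$ lies in the span of $f_{j+1},\ldots,f_N$. Evaluating at $\vec x_j$, we find an $h>j$ with $f_h(\vec x_j)\ne0$.

Now follow the witness up to $\tuple{q,\vec x_j}$ and continue with $\pi_h$. This is an $I$-run, because $\vec x_j$ and $\vec x_h$ agree on $I$. It ends in $\tuple{q_1,\vec x_j+\vec w_h}$, and $f(\vec x_j+\vec w_h)=f_h(\vec x_j)\ne0$. So we have found a shorter $I$-witness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rackoff}]
We follow the counting scheme of~\cite{KMSSW}, with Lemma~\ref{lem:cut} in place of cycle removal. Put $K=2N|Q|W$ and $\ell_i=K^{4^i}$. We prove by induction on $i=|I|$ that if a pair in $Q\times\Z^D$ has an $I$-witness, then it has one of length less than $\ell_i$. The case $i=D$ is the proposition.

For $i=0$ there are $|Q|$ types. By Lemma~\ref{lem:cut}, a shortest witness has length less than $N|Q|\le\ell_0$.

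Let $i\ge1$, and take a shortest $I$-witness. For a pair on it, sort the values of the counters in $I$ as $a_1\le\cdots\le a_i$. Call the pair \emph{thin} if $a_j<W\ell_{j-1}$ for all $j\in[1,i]$. Thin pairs have at most $|Q|\cdot i!\cdot\prod_{j=1}^iW\ell_{j-1}$ different $I$-types. By Lemma~\ref{lem:cut}, the witness therefore contains at most
\[ R=N|Q|\cdot i!\cdot W^i\prod_{j=1}^i\ell_{j-1} \]
thin pairs. If all its pairs are thin, its length is less than $R$.

Otherwise, let $c'$ be its first pair that is not thin. This pair is reached after at most $R$ steps. Choose $j$ with $a_j\ge W\ell_{j-1}$ in $c'$, and let $J\subseteq I$ consist of the $j-1$ counters that come first in the sorted order. The rest of the witness is a $J$-witness from $c'$. By induction, there is a $J$-witness from $c'$ of length less than $\ell_{j-1}$. The counters in $I\setminus J$ start at $W\ell_{j-1}$ or more and lose at most $W$ per step. So this short $J$-witness is also an $I$-witness. In total, we get an $I$-witness of length less than $R+\ell_{i-1}$.

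It remains to check that $R+\ell_{i-1}\le\ell_i$. Since $K\ge2$, we have $\ell_{i-1}\le\ell_i/2$, and moreover
\[ N|Q|W^i\le K^i/2,\qquad i!\le K^{i(i-1)/2}. \]
The product $\ell_0\cdots\ell_{i-1}$ equals $K^{(4^i-1)/3}$. As $i(i+1)/2\le4^i/2$, we obtain
\[ R\le\tfrac12K^{i(i+1)/2+(4^i-1)/3}\le\ell_i/2.\qedhere \]
\end{proof}

\subsection{Open targets}

\begin{proof}[Proof of Theorem~\ref{thm:vass}(1)]
Consider an input of size $n$. By Lemma~\ref{lem:constraint}, the constraint defines the support of a quasi-polynomial with constant modulus $B$ and degree $e\le2^{O(n)}$. By~\eqref{eq:dim} and~\eqref{eq:closed}, Proposition~\ref{prop:rackoff} applies to $V=\QP(D,B,e)$ with $N\le2^{\poly(n)}$. So in a positive instance, there is a witnessing run of doubly exponential length.

We guess this run step by step and store only the current configuration and the number of steps. This takes exponentially many bits. At the end we evaluate the constraint, using a fixed quantifier-free Presburger formula for each member of $\Gamma$. The quasi-polynomial is never computed. By Savitch's theorem, the problem is in $\EXPSPACE$.

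For hardness we reduce from coverability, which is $\EXPSPACE$-hard~\cite{Lipton}. Fix $S\in\Gamma$ and $\vec t$ with $S[\vec t]\ne\emptyset$. Given a VASS, add counters if it has fewer than the arity of $S$. Let its final state lead to a new final state, with loops that increment or decrement any single counter. The new VASS reaches all vectors if the old final state is reachable, and none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} for VASS]
Let $n$ be the size of the input. The set $C$ is a union of $m\le2^{\poly(n)}$ linear sets whose periods have entries at most $2^{\poly(n)}$. This follows by passing to disjunctive normal form, applying the standard bounds for systems of linear inequalities~\cite{GS78,CH16}, and projecting.

Each of the $m$ numbers $\Delta(P_i)$ is then at most $2^{\poly(n)}$, so their product $B$ is at most doubly exponential. By Proposition~\ref{prop:char}, the set $\N^D\setminus C$ is the support of a function in $\QP(D,B,2m)$, a space of at most doubly exponential dimension $N$. The bound of Proposition~\ref{prop:rackoff} is then still doubly exponential, and we guess a run as before. Its final vector has exponentially many bits. Since existential Presburger arithmetic is in $\NP$, we can test in exponential space whether this vector lies in $C$.
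\end{proof}

\subsection{Targets that are not open}

\begin{lemma}\label{lem:hard}
Let $S$ be a target of arity $d$ that is not open. There is a logspace reduction from VASS reachability to $\Reach(S)$ that adds exactly $d$ counters. It works for binary and for unary input.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:char}, some $S[\vec t]$ has an escaping ray $\tuple{\vec z,\vec v}$. The vectors $\vec t$, $\vec z$ and $\vec v$ are constants of the reduction. Write $\sigma(\vec u)$ for the sum of the entries of $\vec u$.

Given a $k$-VASS $\cA$, we build a VASS $\cA'$ with counters $\tuple{\vec x,\vec y}\in\N^d\times\N^k$. It first adds $\vec z$ to $\vec x$. It then imitates $\cA$, with each update $\vec u$ replaced by $\tuple{\sigma(\vec u)\vec v,\vec u}$. This maintains
\[ \vec x=\vec z+\sigma(\vec y)\,\vec v. \]
In particular, $\vec y\ge\vec 0$ implies $\vec x\ge\vec 0$. So the new counters never block a step, and the runs of $\cA'$ correspond to those of $\cA$. By the choice of the ray, $\vec x\in S[\vec t]$ holds if and only if $\vec y=\vec 0$. Hence $\cA'$ reaches $S[\vec t]\times\N^k$ if and only if $\cA$ reaches $\{\vec 0\}$.
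\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vass}(2)]
Hardness follows from Lemma~\ref{lem:hard} and the Ackermann-hardness of reachability~\cite{CO21,Leroux21}.

For the upper bound, we compute in elementary time a representation of the constraint as a union of linear sets $\vec b+P^*$. To test whether one of them is reached, we append a state with loops that subtract the vectors in $P$, followed by a transition that subtracts $\vec b$, and we ask whether $\vec 0$ is reached. This is in $\F_\omega$ by~\cite{LS19}.
\end{proof}

\section{VASS of fixed dimension}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(1) By Lemma~\ref{lem:constraint} and~\eqref{eq:dim}, Proposition~\ref{prop:rackoff} applies with
\[ N=\bigl(B(n(\tau+2)^c+1)\bigr)^D. \]
Since $D$ is fixed, the resulting bound on the length of a run is polynomial in $n$, $\tau$, $|Q|$ and $W$. It is thus exponential for binary input and polynomial for unary input. Guessing a run takes polynomial space in the first case and logarithmic space in the second. The same space suffices to evaluate the constraint, since Boolean formulas can be evaluated in logspace.

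For hardness, use the reduction from the proof of Theorem~\ref{thm:vass}(1). Coverability is $\PSPACE$-hard for binary $2$-VASS~\cite{BFGHM}, and it is $\NL$-hard without any counters.

(2) The reduction is that of Lemma~\ref{lem:hard}, padded with unused counters if necessary. For unary input, reachability is $\NP$-hard in dimension $3$~\cite{CCMOSW}, $\TOWER$-hard in dimension $8$~\cite{CO22}, and $\F_k$-hard in dimension $2k+3$ for $k\ge3$~\cite{CJLLO}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nospare}]
For the lower bound, add $d-k$ unused counters to a given $k$-VASS.

For the upper bound, first decide whether the given $d$-VASS reaches a vector that is positive in one of the last $d-k$ counters. This is a coverability question. If it does, accept.

Otherwise, let $c$ be any configuration on a run from $\tuple{q_0,\vec 0}$ to the state $q_1$. By Proposition~\ref{prop:rackoff} with $f=1$, some run of length less than $L=(2|Q|W)^{4^d}$ leads from $c$ to $q_1$. That run must end with zero in the last $d-k$ counters. Hence these counters are below $WL$ in $c$. We can therefore store them in the control state. What remains is to decide ordinary reachability in a $k$-VASS of exponential size, which is in $\F_k$ by~\cite{FYZ}.

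Finally, put $k_1=3$ and $k_{i+1}=2k_i+5$, and let $d\ge k_r$. For $i\le r$, the problem for $S_{d,k_i}$ is in $\F_{k_i}$. For $i<r$, the problem for $S_{d,k_{i+1}}$ is $\F_{k_i+1}$-hard by~\cite{CJLLO}, and so it is not in $\F_{k_i}$. This gives $r$ different complexities in dimension $d$.
\end{proof}

\section{Resets, transfers and affine updates}

\subsection{Open targets}

For affine VASS, Rackoff's induction is not available, since a reset can make a large counter small. We combine linear dependence with Dickson's lemma instead. The quantitative form that we need is the following consequence of the length function theorem of Figueira et al.~\cite{FFSS}; see also~\cite{Schmitz}. Here $\mathrm{Ack}$ is the Ackermann function.

\begin{lemma}[\cite{FFSS}]\label{lem:length}
There is a primitive recursive function $h$ with the following property. Let $\tuple{a_0,\vec m_0},\ldots,\tuple{a_L,\vec m_L}$ be a sequence in $[1,K]\times\N^D$ in which all entries of $\vec m_i$ are at most $iW$. If there are no $i<j$ with $a_i=a_j$ and $\vec m_i\le\vec m_j$, then $L\le\mathrm{Ack}(h(D+K+W))$.
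\end{lemma}

For $\vec x\in\N^D$ and $s\in\N$, let $\min(\vec x,s)$ be the vector obtained by lowering all entries above $s$ to $s$.

\begin{lemma}\label{lem:truncate}
If a sequence of $i$ transitions of an affine VASS can be executed from $\tuple{q,\vec x}$, then it can be executed from every $\tuple{q,\vec y}$ with $\vec y\ge\min(\vec x,iW)$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$, and let the first transition have matrix $A$ and vector $\vec b$. It suffices to show that
\[ A\vec y+\vec b\ge\min\bigl(A\vec x+\vec b,\,(i-1)W\bigr), \]
because the right-hand side is non-negative. Consider a row $r$ of $A$. If $\vec y[j]\ge\vec x[j]$ for all $j$ with $A_{r,j}>0$, then $(A\vec y)[r]\ge(A\vec x)[r]$. Otherwise, some $j$ has $A_{r,j}\ge1$ and $\vec y[j]\ge iW$. In that case, $(A\vec y+\vec b)[r]\ge(i-1)W$.
\end{proof}

\begin{proposition}\label{prop:affine}
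Let $f\in\QP(D,B,e)$ and $N=(B(e+1))^D$. If an affine VASS of dimension $D$ reaches $\supp(f)$, then it does so by a run of length at most $\mathrm{Ack}(h(D+N|Q|+W))$.
\end{proposition}
\begin{proof}
Take a shortest such run, of length $L$, and number its configurations from the end. So $\tuple{s_i,\vec x_i}$ is the configuration that is followed by exactly $i$ more steps. Let $\pi_i$ be the sequence of these $i$ transitions, and let $\alpha_i$ be the affine map that $\pi_i$ applies to the counters. Put
\[ f_i=f\circ\alpha_i,\qquad \vec m_i=\min(\vec x_i,iW). \]
Then $f_i(\vec x_i)\ne0$, and $f_i\in\QP(D,B,e)$ by~\eqref{eq:closed}.

Write $i\prec j$ if $i<j$, $s_i=s_j$ and $\vec m_i\le\vec m_j$. This relation is transitive. We claim that there is no chain $i_0\prec i_1\prec\cdots\prec i_N$.

Suppose there is one. By~\eqref{eq:dim}, one of the functions $f_{i_0},\ldots,f_{i_N}$ lies in the span of those before it. Call it $f_j$. Evaluating at $\vec x_j$, we find an $i\prec j$ with $f_i(\vec x_j)\ne0$. Since $\vec x_j\ge\vec m_j\ge\vec m_i$, Lemma~\ref{lem:truncate} shows that $\pi_i$ can be executed from $\tuple{s_j,\vec x_j}$. It ends in the state $q_1$ with the vector $\alpha_i(\vec x_j)$, which lies in $\supp(f)$. Replacing $\pi_j$ by $\pi_i$ thus gives a shorter run. This contradiction proves the claim.

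Let $r_j$ be the largest number of elements of a $\prec$-chain that ends in $j$. By the claim, $r_j\in[1,N]$. Label the index $j$ with $a_j=\tuple{s_j,r_j}$. If $i\prec j$, then $r_i<r_j$. Hence there are no $i<j$ with $a_i=a_j$ and $\vec m_i\le\vec m_j$, and Lemma~\ref{lem:length} applies with $K=N|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(1) and the rest of Theorem~\ref{thm:uniform}]
As shown in Section~\ref{sec:vass}, in both cases the target set is the support of a quasi-polynomial for which $N$ is at most doubly exponential in the size of the input. We try all runs up to the length given by Proposition~\ref{prop:affine}. This takes time elementary in that length and the input size, so the problem is in $\F_\omega$.

Coverability in reset VASS is Ackermann-hard~\cite{Schnoebelen}. The same holds for transfer VASS, since a reset can be replaced by a transfer into an otherwise unused counter. The reduction from the proof of Theorem~\ref{thm:vass}(1) now gives hardness for every $\Gamma$.
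\end{proof}

\subsection{Targets that are not open}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(2)]
Choose $S\in\Gamma$ and $\vec t$ such that $S[\vec t]$ has an escaping ray $\tuple{\vec z,\vec v}$. It is undecidable whether a machine with two counters and zero tests, started with both counters zero, can halt with both counters zero~\cite{Minsky}. We simulate such a machine by the standard method of replacing zero tests with resets~\cite{AK76,DFS98}.

The reset VASS has counters $\vec x\in\N^d$ and $y_1,y_2$. It first adds $\vec z$ to $\vec x$. When it increments some $y_i$, it also adds $\vec v$ to $\vec x$. When it decrements some $y_i$, it also subtracts $\vec v$ from $\vec x$. In place of a zero test on $y_i$, it resets $y_i$ and leaves $\vec x$ unchanged.

Let $g$ be the total amount erased by resets so far. Then at all times
\[ \vec x=\vec z+(y_1+y_2+g)\,\vec v. \]
So $\vec x$ never blocks a step, and $\vec x\in S[\vec t]$ holds if and only if $y_1=y_2=g=0$. Moreover, $g=0$ means that every reset was applied to an empty counter, so that the simulation was faithful. Hence the reset VASS reaches $S[\vec t]\times\N^2$ if and only if the machine can halt with both counters zero.

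For transfer VASS, make $g$ an actual counter, and transfer $y_i$ into $g$ in place of each reset. Both models are special cases of affine VASS.
\end{proof}

\section{Conclusion}

Among Presburger targets, coverability owes its low complexity to being open in the profinite topology. Every open target is as easy as coverability, and every other target is as hard as reachability. This holds for VASS, for VASS with resets, transfers or affine updates, and, up to a constant shift in the dimension, for VASS of fixed dimension.

Two questions remain. The first is to classify the targets that are not open when there are no spare counters. By Proposition~\ref{prop:nospare}, the answer will be a hierarchy, and its exact levels depend on the unknown complexity of reachability in fixed dimension. The second is whether openness also marks the border for branching VASS and for nets with data.

\begin{thebibliography}{99}
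\bibitem{ANSW} R.~Ait El Manssour, M.~Naraghi, M.~Shirmohammadi, J.~Worrell. Algebraic closure of matrix sets recognized by 1-VASS. arXiv:2507.09373, 2025.
\bibitem{AK76} T.~Araki, T.~Kasami. Some decision problems related to the reachability problem for Petri nets. \emph{Theor.\ Comput.\ Sci.}~3, 1976.
\bibitem{AH09} M.~F.~Atig, P.~Habermehl. On Yen's path logic for Petri nets. RP 2009.
\bibitem{BGMTZ} P.~Baumann, M.~Ganardi, R.~Majumdar, R.~S.~Thinniyam, G.~Zetzsche. Checking refinement of asynchronous programs against context-free specifications. ICALP 2023.
\bibitem{BCG26} C.~Bizi\`ere, W.~Czerwi\'nski, R.~Guttenberg, J.~Leroux, V.~Michielini, {\L}.~Orlikowski, A.~Puch, H.~Sinclair-Banks. Reachability in VASS extended with integer counters. LICS 2026. arXiv:2603.05221.
\bibitem{BFGHM} M.~Blondin, A.~Finkel, S.~G\"oller, C.~Haase, P.~McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. LICS 2015.
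\bibitem{BR21} M.~Blondin, M.~Raskin. The complexity of reachability in affine vector addition systems with states. LICS 2020. arXiv:1909.02579.
\bibitem{Chen26} W.~Chen, B.~Fu, Y.~Fu, H.~Long, C.~Xue, Q.~Yang, Y.~Zheng. Reachability in 3-VASS is PSPACE-complete. arXiv:2612.16994, 2026.
\bibitem{CCMOSW} D.~Chistikov, W.~Czerwi\'nski, F.~Mazowiecki, {\L}.~Orlikowski, H.~Sinclair-Banks, K.~Wegrzycki. The tractability border of reachability in simple vector addition systems with states. FOCS 2024.
\bibitem{CH16} D.~Chistikov, C.~Haase. The taming of the semi-linear set. ICALP 2016.
\bibitem{CCLP17} L.~Clemente, W.~Czerwi\'nski, S.~Lasota, C.~Paperman. Separability of reachability sets of vector addition systems. STACS 2017.
\bibitem{CJLLO} W.~Czerwi\'nski, I.~Jecker, S.~Lasota, J.~Leroux, {\L}.~Orlikowski. New lower bounds for reachability in vector addition systems. FSTTCS 2023.
\bibitem{CO21} W.~Czerwi\'nski, {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
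\bibitem{CO22} W.~Czerwi\'nski, {\L}.~Orlikowski. Lower bounds for the reachability problem in fixed dimensional VASSes. LICS 2022.
\bibitem{Delgado} M.~Delgado. Abelian pointlikes of a monoid. \emph{Semigroup Forum}~56, 1998.
\bibitem{DFS98} C.~Dufourd, A.~Finkel, Ph.~Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
\bibitem{FFSS} D.~Figueira, S.~Figueira, S.~Schmitz, Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS 2011.
\bibitem{FYZ} Y.~Fu, Q.~Yang, Y.~Zheng. Improved algorithm for reachability in $d$-VASS. ICALP 2024.
\bibitem{GS78} J.~von zur Gathen, M.~Sieveking. A bound on solutions of linear integer equalities and inequalities. \emph{Proc.\ AMS}~72, 1978.
\bibitem{GS66} S.~Ginsburg, E.~H.~Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J.\ Math.}~16, 1966.
\bibitem{KMSSW} M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, K.~Wegrzycki. Coverability in VASS revisited: Improving Rackoff's bound to obtain conditional optimality. ICALP 2023.
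\bibitem{Leroux21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
\bibitem{LS19} J.~Leroux, S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.
\bibitem{Lipton} R.~J.~Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{MS04} M.~M\"uller-Olm, H.~Seidl. A note on Karr's algorithm. ICALP 2004.
\bibitem{Rackoff} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor.\ Comput.\ Sci.}~6, 1978.
\bibitem{RY86} L.~E.~Rosier, H.-C.~Yen. A multiparameter analysis of the boundedness problem for vector addition systems. \emph{J.\ Comput.\ Syst.\ Sci.}~32, 1986.
\bibitem{Schmitz} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans.\ Comput.\ Theory}~8, 2016.
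\bibitem{Schnoebelen} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.
\bibitem{Schuetzenberger} M.~P.~Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control}~4, 1961.
\bibitem{SSZ} Y.~Shakiba, H.~Sinclair-Banks, G.~Zetzsche. A complexity dichotomy for semilinear target sets in automata with one counter. arXiv:2505.13749, 2025.
\bibitem{WT26} X.~Wang, H.~Tan. Reachability in binary 3-VASS: Singly exponential witnesses and PSPACE-completeness. arXiv:2612.10793, 2026.
\end{thebibliography}

\end{document}
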